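\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PS}{P_{\cdot|S}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\med}{median}

\begin{document}

\title[Minimax uniform rates for spatial regression]{Minimax uniform rates for nonparametric regression on random fields under stochastic sampling design}
\author{Claude}
\date{Autonomous unpublished manuscript}

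\begin{abstract}
We determine the minimax uniform rate for estimating a regression function of location and $p$ covariates, when a nonstationary mixing random field is observed at $n$ random sites in a region of $\R^d$ with volume $V_n$. The rate is the larger of two terms. The first is Stone's rate for $n$ observations in dimension $d+p$. The second is Stone's rate for $V_n$ observations in dimension $d+(p-d/H)_+$, where $H$ is the roughness index of the covariate field, with one more logarithm when $Hp=d$. A median of local polynomial estimators attains this rate up to the boundary, under polynomial $\alpha$-mixing and with two moments of the errors. Compared with the uniform rate of Kurisu (2022), our bound covers every order of smoothness and has no term due to local stationarity. We also show that the earlier rate can fail under mixed increasing domain sampling. Our conditions are verified for a class of locally stationary L\'evy-driven moving average random fields.
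\end{abstract}

\maketitle

\section{Introduction}

Suppose that a response and $p$ covariates are recorded at $n$ irregularly placed sites of $R_n=[0,A_n]^d$, and that
\begin{equation}\label{model}
Y_{s_j}=m\Big(\frac{s_j}{A_n},X_{s_j}\Big)+\epsilon_{s_j},\qquad E[\epsilon_s\mid X_s]=0,\qquad j=1,\dots,n.
\end{equation}
The random field $(X_s,\epsilon_s)_{s\in R_n}$ is weakly dependent. It may be nonstationary and may change with $n$. The sites follow the stochastic design of Lahiri \cite{La03}, so the amount of data is described by two numbers: the sample size $n$ and the volume $V_n=A_n^d$. The intensity $\lambda_n=n/V_n$ is bounded in the \emph{pure increasing domain} case and diverges in the \emph{mixed increasing domain} case.

Kurisu \cite{Ku22} introduced this model for locally stationary covariates, following the work of Vogt \cite{Vo12} on time series. For twice continuously differentiable $m$ and $\beta$-mixing data, Theorem 3.1 of \cite{Ku22} bounds the uniform error of the Nadaraya--Watson estimator, away from the spatial boundary, by a quantity of order
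\begin{equation}\label{old}
h^2+\sqrt{\frac{\log n}{nh^{d+p}}}+\frac{1}{V_n^{\rho\wedge1}h^p}.
\end{equation}
Here $h$ is the bandwidth and $\rho$ is the number of moments in the stationary approximation. Kurisu and Matsuda \cite{KM1,KM2} later studied local polynomial and series estimators of a spatial trend, which is the case $p=0$. They found that with correlated errors the rate is governed by $V_n$. For a model with covariates, \cite{KM2} gives conditions under which splines and wavelets reach the rate of Stone \cite{St82}. See \cite{YS22} for uniform rates of local linear estimators at irregular sites under near-epoch dependence.

Two other lines of work are close to ours. For processes observed in continuous time, the variance of a kernel estimator is known to depend on the roughness of the paths \cite{CL86,Bo97,BB08}. Minimax results of this kind for invariant densities of diffusions are in \cite{AG21}. In functional data analysis, there is a transition between sparse and dense sampling \cite{CY11}, and Dette and Hu \cite{DH26} recently obtained uniform upper bounds that exhibit it for spatially dependent curves. To our knowledge, the best possible rate in \eqref{model}, as a function of both $n$ and $V_n$, has not been determined.

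Our objectives are (i) to prove a uniform upper bound that is valid in both sampling regimes, (ii) to prove a matching lower bound, and (iii) to verify the conditions for concrete random fields. Let $m$ have H\"older smoothness $\gamma>0$, and let the increments $X_t-X_s$ be nondegenerate and of size $\|t-s\|^H$. We show that the minimax rate is $\psi_n=\max\{\psi_{1,n},\psi_{2,n}\}$, where
\begin{equation}\label{rate}
\psi_{1,n}=\Big(\frac{\log n}{n}\Big)^{\frac{\gamma}{2\gamma+d+p}},\qquad
\psi_{2,n}=\begin{cases}
(V_n^{-1}\log V_n)^{\gamma/(2\gamma+d)}&\text{if }Hp<d,\\[2pt]
(V_n^{-1}\log^2 V_n)^{\gamma/(2\gamma+d)}&\text{if }Hp=d,\\[2pt]
(V_n^{-1}\log V_n)^{\gamma/(2\gamma+d+p-d/H)}&\text{if }Hp>d.
\end{cases}
\end{equation}
The last term of \eqref{old} does not appear in our upper bound. A different term appears instead, and it cannot be omitted: in Section \ref{sec:counter} we give a stationary Gaussian model that satisfies the assumptions of \cite[Theorem 3.1]{Ku22} and violates \eqref{old}.

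The main obstacle in the upper bound is that, under dense sampling, a small region can contribute very many observations to one kernel window. We therefore take the median of about $\log n$ local polynomial fits on interleaved stripes. The median-of-means principle is classical. It was applied to nonparametric regression in \cite{BG23}, and uniformly for $\alpha$-mixing sequences in \cite{LT26}. We combine it with Poissonization and a finite-valued version of the blocking argument of \cite{Yu94}. For the lower bound, we let the signal in each unit cell have a random amplitude that depends on how often the covariate field visits a small ball there. The amplitude is suggested by the second moment method for hitting probabilities; see, e.g., \cite{BLX09}. This construction uses only two-point distributions and gives the exact logarithm when $Hp=d$.

Section \ref{sec:settings} describes the settings. Sections \ref{sec:main} and \ref{sec:lower} contain the upper and lower bounds, Section \ref{sec:ex} the examples, and Section \ref{sec:disc} further discussion. Proofs are collected in the Appendix.

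\subsection{Notations}
We write $\|\cdot\|$ for the maximum norm, which is also used for distances between sets, and $|\cdot|$ for the Euclidean norm or Lebesgue measure. Cubes have sides parallel to the axes. Let $d,p\ge1$, $D=d+p$, $\cX=[-1,2]^p$ and $\|f\|_\infty=\sup_{z\in[0,1]^D}|f(z)|$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line; $\lesssim$ and $\asymp$ denote inequality and equivalence up to such constants. The constant $C_0\ge1$ is fixed. Statement numbers in \cite{Ku22} refer to the arXiv version.

\section{Settings}\label{sec:settings}

We identify a random field with its finite-dimensional distributions, which are assumed to be measurable functions of the sites. No path regularity is required, so the errors may contain an i.i.d.\ component.

\subsection{Covariates and errors}

\begin{assumption}\label{ass:M}
Let $\gamma>0$, $\ell=\lceil\gamma\rceil-1$, $H\in[0,\infty]$ and $\zeta\ge2$. The following hold for all distinct $s,t\in R_n$ and all cubes $I\subset\cX$.
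\begin{enumerate}
\item[(M1)] On $[0,1]^d\times\cX$, the function $m$ is $\ell$ times differentiable, and its derivatives of order $\ell$ are H\"older continuous with exponent $\gamma-\ell$ and constant $C_0$.
\item[(M2)] $P(X_s\in I)\le C_0|I|$. For some sequence $\iota_n\ge0$, $P(X_s\in I)\ge|I|/C_0$ whenever the side of $I$ is at least $\iota_n$.
\item[(M3)] $P(X_s\in I,X_t\in I)\le C_0|I|^2(\|s-t\|\wedge1)^{-Hp}$.
\item[(M4)] $E[\epsilon_s\mid X_s]=0$ and $E[|\epsilon_s|^\zeta\mid X_s]\le C_0$ on $\{X_s\in\cX\}$. For some measurable $\varrho:(0,\infty)\to[0,C_0]$, which may depend on $n$,
\[
|E[\epsilon_s\epsilon_t\mid X_s,X_t]|\le\varrho(\|s-t\|)\quad\text{on }\{X_s,X_t\in\cX\}.
\]
\end{enumerate}
\end{assumption}

Condition (M3) allows the density of $(X_s,X_t)$ to blow up as $t\to s$, as it must for a continuous field. Nondegenerate differentiable fields have $H=1$. For $H=\infty$, the condition means $P(X_s\in I,X_t\in I)\le C_0|I|^2$ when $\|s-t\|\ge1$, and imposes nothing at shorter distances.

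\subsection{Sampling design}
The sites are $s_j=A_nU_j$, where $S=(U_j)_{j\ge1}$ is an i.i.d.\ sequence with density $f_S$ on $[0,1]^d$, independent of the field. We write $P_S$ for the law of $S$ and $\PS$ for conditional probability given $S$.

\begin{assumption}\label{ass:S}
$C_0^{-1}\le f_S\le C_0$, and $C_0^{-1}n^{\eta_0}\le V_n\le C_0n$ for some $\eta_0\in(0,1]$.
\end{assumption}

\subsection{Mixing condition}
A \emph{cell} is a set $i+[0,1)^d$ with $i\in\mathbb Z^d$. Let $\mathcal F(T)$ be the $\sigma$-field generated by $(X_s,\epsilon_s)$, $s\in T\cap R_n$. For $a>0$ and $b\ge1$, put
\[
\alpha(a;b)=\sup|P(E_1\cap E_2)-P(E_1)P(E_2)|.
\]
The supremum is over $E_1\in\mathcal F(T_1)$ and $E_2\in\mathcal F(T_2)$, where $T_1$ and $T_2$ are unions of at most $b$ cells each and lie at distance at least $a$. This coefficient is bounded by the $\beta$-mixing coefficient used in \cite{Ku22}. We need two special cases:
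\[
\alpha_n(a)=\alpha(a;(A_n+1)^d),\qquad
\bar\alpha(r)=\begin{cases}1&\text{if }r\le3,\\ \alpha(r-2;1)&\text{if }r>3.\end{cases}
\]
A field has \emph{range} $R$ if its restrictions to sets at distance greater than $R$ are independent.

Let $\omega_h(r)=\min\{h^{-p},(r\wedge1)^{-Hp}\}$ for $0<h\le1/2$. Dependence enters our variance bounds through
\begin{align*}
\Phi(h)&=\int_{\R^d}\min\big\{\varrho(\|t\|)\,\omega_h(\|t\|),\ h^{-2p}\bar\alpha(\|t\|)^{1-2/\zeta}\big\}\,dt,\\
\Phi_0(h)&=\int_{\R^d}\min\big\{\omega_h(\|t\|),\ h^{-2p}\bar\alpha(\|t\|)\big\}\,dt,
\end{align*}
where $0^0=0$. Integration in polar coordinates gives
\[
\int_{\|t\|\le1}\omega_h(\|t\|)\,dt\asymp\Omega(h):=
\begin{cases}1&\text{if }Hp<d,\\ \log(1/h)&\text{if }Hp=d,\\ h^{-(p-d/H)}&\text{if }Hp>d.\end{cases}
\]
Consequently, if $\bar\alpha(r)\lesssim r^{-\theta}$ with $\theta>d$, then
\begin{equation}\label{Phi}
\Phi(h)\lesssim\Omega(h)+\int_{\R^d}\varrho(\|t\|)\,dt,\qquad \Phi_0(h)\lesssim\Omega(h)+h^{-2pd/\theta}.
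\end{equation}
If $\theta'=\theta(1-2/\zeta)>d$, we also have $\Phi(h)\lesssim\Omega(h)+h^{-2pd/\theta'}$, whether or not $\varrho$ is integrable.

\subsection{Discussion on local stationarity}
We do not assume local stationarity. It is one way of checking the lower bound in (M2). Suppose, as in \cite{Ku22}, that $E\|X_s-X'_s\|^\rho\le CV_n^{-\rho}$, where $X'_s$ has a density bounded below on $\cX$. If $I$ has side $r$ and $I'$ is the concentric cube of side $r/2$, then
\[
P(X_s\in I)\ge P(X_s'\in I')-P(\|X_s-X_s'\|\ge r/4)\ge cr^p-C(V_nr)^{-\rho}.
\]
Hence we may take $\iota_n\asymp V_n^{-\rho/(p+\rho)}$. We will only need $\iota_n=o(h)$, which holds whenever the last term of \eqref{old} is $o(h)$.

The upper bound in (M2), and the bounds in (M4) with $\varrho\equiv C_0$, are contained in Condition (U3) of \cite{Ku22}. Condition (M3) is not listed there, but a covariance bound corresponding to $H=0$ is used in the proof of Lemma B.1 of that paper.

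\section{Main results}\label{sec:main}

\subsection{Kernel estimation for regression functions}

\begin{assumption}\label{ass:K}
The kernel $K:\R\to[0,\infty)$ is Lipschitz, vanishes outside $[-1,1]$ and is positive on $[-1/2,1/2]$. The bandwidth $h=h_n$ tends to zero.
\end{assumption}

Let $\bar K(v)=\prod_{i=1}^DK(v_i)$, and let $\Pi(v)$ be the vector of monomials in $v\in\R^D$ of degree at most $\ell$, starting with $1$. Put $Z_j=(U_j,X_{s_j})$ and $v_j=(Z_j-z)/h$ for $z\in[0,1]^D$. The local polynomial estimator based on $J\subset\{1,\dots,n\}$ is
\[
\hat m_J(z)=e_1'G_J(z)^{-1}\sum_{j\in J}\bar K(v_j)\Pi(v_j)Y_{s_j},\qquad
G_J(z)=\sum_{j\in J}\bar K(v_j)\Pi(v_j)\Pi(v_j)',
\]
where $e_1=(1,0,\dots,0)'$. It is set to zero if $G_J(z)$ is singular. The full sample gives the ordinary estimator $\hat m$.

To define the median estimator, let $k=\lceil3\log_2n\rceil$ and $N=\lceil16D(\ell+1)^2/h\rceil$. Divide the sample into $2k$ groups of thin stripes, according to the first coordinate of the site:
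\[
J_g=\{j:\lfloor2kNU_{j,1}\rfloor\equiv g\ (\mathrm{mod}\ 2k)\},\qquad
\tilde m(z)=\med\{\hat m_{J_1}(z),\dots,\hat m_{J_{2k}}(z)\}.
\]
The median is the average of the two middle values.

\subsection{Uniform convergence rates}
Define
\[
a_n=\Big(\frac{\log n}{nh^{d+p}}+\frac{\Phi(h)\log n}{V_nh^d}\Big)^{1/2},\qquad
b_n=\Big(\frac{\log n}{nh^{d+p}}+\frac{\Phi_0(h)\log n}{V_nh^d}\Big)^{1/2}.
\]

\begin{assumption}\label{ass:R}
As $n\to\infty$,
\begin{enumerate}
\item[(R1)] $\iota_n=o(h)$ and $b_n\to0$;
\item[(R2)] $A_nh/\log^2n\to\infty$ and $\Delta_n:=h^{-D}(\log n)\,\alpha_n(A_nh/\log^2n)\to0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:median}
Under Assumptions \ref{ass:M}, \ref{ass:S}, \ref{ass:K} and \ref{ass:R}, there is a constant $C$, depending only on $C_0,d,p,\gamma$ and $K$, such that
\[
\PS\big(\|\tilde m-m\|_\infty>C(h^\gamma+a_n)\big)\to0\qquad P_S\text{-a.s.}
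\]
The unconditional probability of the same event is at most $C(n^{-3/2}+\Delta_n)$ for large $n$.
\end{theorem}

The ordinary estimator has the same rate under a further condition that links moments and block length, similar to Condition (R2) of \cite{Ku22}.

\begin{theorem}\label{thm:plain}
In addition to the assumptions of Theorem \ref{thm:median}, suppose that $a_n\to0$ and that, for some $q_n\in[1,A_nh]$,
\begin{equation}\label{R3}
n^{D+3}\alpha_n(q_n)\to0,\qquad n^{1/\zeta}(\lambda_nq_n^d+\log n)\log n=o(nh^Da_n).
\end{equation}
Then, for some $C$, $\PS(\|\hat m-m\|_\infty>C(h^\gamma+a_n))\to0$, $P_S$-a.s.
\end{theorem}

\begin{remark}
For $\gamma=2$ the fits are local linear. If $\lambda_nh^p\Phi(h)=O(1)$, both theorems give the rate
\[
h^2+\sqrt{\log n/(nh^{d+p})}.
\]
This is \eqref{old} without its last term, and it holds on all of $[0,1]^{d+p}$. In the pure increasing domain case, the condition $\lambda_nh^p\Phi(h)=O(1)$ holds for every $H$ and $\varrho$, provided $\bar\alpha(r)\lesssim r^{-\theta}$ with $\theta(1-2/\zeta)\ge2d$. For conditionally uncorrelated errors we have $\Phi=0$, so it holds at every intensity.
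\end{remark}

\section{Minimax rates}\label{sec:lower}

\subsection{Lower bound}
The next condition is a converse to (M3). It makes $H$ the exact index of the covariate field.

\begin{assumption}\label{ass:L}
$H\in(0,1]$, and for $0<\|s-t\|\le1$ and $0<r\le1$,
\[
P(\|X_t-X_s\|\le r\mid X_s)\ge C_0^{-1}\min\{1,r^p\|s-t\|^{-Hp}\}\quad\text{on }\{X_s\in[0,1]^p\}.
\]
\end{assumption}

\begin{theorem}\label{thm:lower}
Let Assumption \ref{ass:S} hold, and fix $\gamma>0$ and $\zeta\ge2$. Let $X$ be any covariate field that satisfies (M2), (M3) and Assumption \ref{ass:L}, and let $R\le\infty$ be its range. There exist $c>0$ and, for large $n$, a finite family $\mathcal M_n$ of models \eqref{model} with this covariate field, such that for every configuration of $n$ distinct sites,
\[
\inf_{\check m}\max_{P\in\mathcal M_n}\PS\big(\|\check m-m\|_\infty\ge c\psi_n\big)\ge\frac12.
\]
The infimum is over all estimators. In each model of $\mathcal M_n$, the field $(X,\epsilon)$ has the same mixing coefficients as $X$, and (M1) and (M4) hold with
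\[
\varrho(r)=1\{r\le1\}+\psi_{2,n}1\{1<r\le R+2\}.
\]
\end{theorem}

In particular, the lower bound holds when the law of $X$ is known, and for any other choice of sites made independently of the field.

\subsection{The optimal rate}
Put $h_{i,n}=\psi_{i,n}^{1/\gamma}$ for $i=1,2$. By \eqref{rate} and Assumption \ref{ass:S},
\begin{equation}\label{balance}
h_{1,n}^{2\gamma}=\frac{\log n}{nh_{1,n}^D},\qquad
h_{2,n}^{2\gamma}\asymp\frac{\Omega(h_{2,n})\log n}{V_nh_{2,n}^d}.
\end{equation}
Fix $\gamma>0$, $H\in(0,1]$, $\kappa\ge0$ and
\begin{equation}\label{theta}
\theta>d\max\Big\{1,\ \frac p\gamma,\ \frac{d+p+\kappa(2\gamma+d)}{2\gamma}\Big\}.
\end{equation}
Let $\mathcal P_n$ be the class of models that satisfy Assumption \ref{ass:M} with $\iota_n=0$ and $\zeta=2$, together with
\[
\int_{\R^d}\varrho(\|t\|)\,dt\le C_0,\qquad \alpha(a;b)\le C_0a^{-\theta}b^\kappa\quad(a,b\ge1).
\]

\begin{corollary}\label{cor:minimax}
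Let Assumptions \ref{ass:S} and \ref{ass:K} hold, let $C_0$ be sufficiently large, and take $h=\max\{h_{1,n},h_{2,n}\}$. There are $c,C>0$ such that
\[
\lim_{n\to\infty}\sup_{P\in\mathcal P_n}P\big(\|\tilde m-m\|_\infty>C\psi_n\big)=0,\qquad
\liminf_{n\to\infty}\inf_{\check m}\sup_{P\in\mathcal P_n}P\big(\|\check m-m\|_\infty\ge c\psi_n\big)\ge\frac12.
\]
\end{corollary}

\begin{remark}
Up to logarithmic factors, Stone's rate $\psi_{1,n}$ is attainable if and only if
\[
\lambda_n\lesssim n^{\min\{p,\,d/H\}/(2\gamma+d+p)}.
\]
Beyond this intensity, adding sites to the same region does not improve the rate. For differentiable covariates, the effective dimension is then $\max\{d,p\}$.
\end{remark}

\begin{remark}\label{rem:plain}
If $\gamma>\min\{p,d/H\}$ and $\zeta,\theta$ are large enough, the ordinary estimator $\hat m$ also has the rate $\psi_n$ at all intensities. To see this, enlarge $\varrho$ to $C_0$ on $(0,1]$. Then $a_n\asymp h^\gamma$, and \eqref{balance} gives $nh^Da_n\gtrsim\lambda_nh^{-(\gamma-\min\{p,d/H\})}$. Hence \eqref{R3} holds when $q_n$ is a small power of $n$.
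\end{remark}

\section{Examples of random fields}\label{sec:ex}

\subsection{Locally stationary L\'evy-driven moving averages}
Let $L$ be a homogeneous $\R^p$-valued L\'evy random measure on $\R^d$ with finite second moments. Its Gaussian part is assumed to have a nonsingular covariance matrix, and its jump part is otherwise arbitrary. As in \cite[Section 5]{Ku22}, consider
\begin{equation}\label{MA}
X_s=\int_{\R^d}g(s/A_n,s-v)\,L(dv).
\end{equation}

\begin{proposition}\label{prop:MA}
Let $H\in(0,1]$ and $R_0\ge1$. Let $g\ge0$ be measurable, with $g(u,v)=0$ for $\|v\|>R_0$. Suppose that, uniformly in $u,u'\in[0,1]^d$ and $t\in\R^d$,
\begin{equation}\label{gcond}
\|g(u,\cdot)-g(u',\cdot)\|_{L^2}\lesssim\|u-u'\|,\qquad
\|g(u,\cdot+t)-g(u,\cdot)\|_{L^2}\asymp(\|t\|\wedge1)^H.
\end{equation}
Then, for large $n$ and $C_0$, the field \eqref{MA} has range $2R_0$ and satisfies (M2) with $\iota_n=0$, (M3) and Assumption \ref{ass:L}. Such kernels $g$ exist for every $d\ge1$ and $H\in(0,1]$.
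\end{proposition}

\subsection{Mat\'ern fields}
Finite range is not essential. The next example includes the Gaussian CAR(1) field of \cite{BM17}, for which $\nu_0=1+d/2$.

\begin{proposition}\label{prop:Matern}
Let $X$ have independent, centered, stationary Gaussian components with spectral density $(1+|\xi|^2)^{-\nu_0-d/2}$, where $\nu_0>0$ and $\nu_0\ne1$. For large $C_0$, it satisfies (M2) with $\iota_n=0$, (M3) and Assumption \ref{ass:L}, with $H=\nu_0\wedge1$. Its mixing coefficients obey $\alpha(a;b)\le Ce^{-ca}$.
\end{proposition}

For such $X$ and any $\zeta>2$, the models of Theorem \ref{thm:lower} have $\Phi(h)\lesssim\Omega(h)+\psi_{2,n}\log^dn\lesssim\Omega(h)$ at the bandwidth of Corollary \ref{cor:minimax}. Theorems \ref{thm:median} and \ref{thm:lower} therefore match for these covariates as well.

\section{Discussion}\label{sec:disc}

\subsection{The rate \eqref{old} under dense sampling}\label{sec:counter}
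The term of $a_n$ that involves $V_n$ is needed even for a fixed stationary model.

\begin{proposition}\label{prop:counter}
Let $d\ge2$, $p=1$, $f_S\equiv1$, $m\equiv0$, $h=n^{-1/(d+5)}$ and $V_n=h^{-(d+3)}$. Let $K$ be a symmetric density satisfying Assumption \ref{ass:K}. Let $X$ and $\epsilon$ be independent copies of $\int g(s-v)W(dv)$, where $W$ is Gaussian white noise and $g\ge0$ is smooth, compactly supported and positive on $[-1,1]^d$. Then the assumptions of \cite[Theorem 3.1]{Ku22} hold with $\rho=1$. However, the absolute error of the Nadaraya--Watson estimator at $(1/2,\dots,1/2)$, divided by \eqref{old}, tends to infinity in $\PS$-probability, $P_S$-a.s.
\end{proposition}

The discrepancy comes from the proof of \cite[Lemma B.1]{Ku22}. There, the sum of the spatial kernel weights over a block is bounded by $Ch^d$ times the number of sites in the block. For a block in the middle of the window, the factor $h^d$ is not available.

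\subsection{Limitations}
The optimal bandwidth depends on $\gamma$ and $H$, and we have not studied adaptation to them. Our lower bound is a worst case over the errors allowed in \eqref{model}, and the errors that attain it depend on the covariates. For errors that are independent of $X$, we do not claim that $\psi_{2,n}$ is optimal when $Hp\ge d$. Finally, we do not know whether the median is needed when \eqref{R3} fails.

\appendix

\section{Proofs}

We use the following notation. A \emph{bin} is one of the $N^D$ cubes of side $1/N\asymp h$ that partition $[0,1]^D$. For a bin $B$, let $B^+$ be the concentric cube of side $3h$, intersected with $[0,1]^d\times\R^p$. If $z\in B$ and $\bar K(v_j)\neq0$, then $Z_j\in B^+$. For large $n$ we have $B^+\subset[0,1]^d\times\cX$. Put
\[
T_J(z)=\sum_{j\in J}\bar K(v_j)\Pi(v_j)\epsilon_{s_j}.
\]
Under $P^*$, the sites form a Poisson process on $R_n$ with intensity $\mu(s)=\lambda_nf_S(s/A_n)$, independent of the field. The parameters $h,k,N$ are unchanged.

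\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:median}]
Let $\nu=nh^D/k$. Call the group $g$ \emph{good} for the bin $B$ if
\begin{enumerate}
\item[(G1)] every bin contained in $B^+$ contains at least $c_1\nu$ of the points $Z_j$, $j\in J_g$;
\item[(G2)] $B^+$ contains at most $C_1\nu$ of these points;
\item[(G3)] $\sup_{z\in B}\|T_{J_g}(z)\|\le C_1\nu a_n$.
\end{enumerate}
Let $\Gamma_g$ be the set of $s\in R_n$ such that $s/A_n$ lies in the spatial projection of $B^+$ and in a stripe of group $g$. Whether $g$ is good depends only on the observations in $\Gamma_g$, and $|\Gamma_g|\le CV_nh^d/k$.

(Step 1) We show that $c_1$ and $C_1$ can be chosen so that, for large $n$ and all $B$ and $g$,
\begin{equation}\label{bad}
P^*(g\text{ is not good for }B)\le1/16.
\end{equation}
The stripes of group $g$ occupy the fraction $1/(2k)$ of the spatial projection of every bin. By (M2) and $\iota_n=o(h)$, each count in (G1) has mean at least $2c_1\nu$ for some $c_1>0$. By Lemma \ref{lem:var} and $k\asymp\log n$, its variance is at most $C\nu^2b_n^2$. The number of bins in $B^+$ is bounded, so (G1) fails with probability at most $Cb_n^2\to0$. The count in (G2) has mean at most $C\nu$, so (G2) fails with probability at most $C/C_1$.

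For (G3) we use a Fourier representation of the kernel, as in \cite{Bi83}. Each coordinate $\varphi$ of $\bar K\Pi$ is a product of compactly supported Lipschitz functions of one variable. Each factor and its derivative belong to $L^2(\R)$, so its Fourier transform is integrable by the Cauchy--Schwarz inequality. Thus $\varphi(v)=\int e^{i\xi'v}\hat\varphi(\xi)\,d\xi$ with $\hat\varphi\in L^1(\R^D)$, and
\[
\sup_{z\in B}\Big|\sum_{j\in J_g}\varphi(v_j)\epsilon_{s_j}\Big|
\le\int|\hat\varphi(\xi)|\,\Big|\sum_{j\in J_g}1\{Z_j\in B^+\}e^{i\xi'Z_j/h}\epsilon_{s_j}\Big|\,d\xi.
\]
By Lemma \ref{lem:var}, the right side has expectation at most $C\nu a_n$. Hence (G3) fails with probability at most $C/C_1$. Taking $C_1$ large proves \eqref{bad}.

(Step 2) Fix $B$ and consider the $k$ groups of one parity. Their sets $\Gamma_g$ are separated by at least the width of a stripe, which is $A_n/(2kN)$. By (R2), this exceeds $A_nh/\log^2n+2$ for large $n$. Among $k$ independent events of probability at most $1/16$, at least $k/2$ occur with probability at most $2^k16^{-k/2}\le n^{-3}$.

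Let $\mathcal E_n$ be the event that, for some bin and some parity, at least $k/2$ groups are not good. Apply Lemma \ref{lem:block} to the indicators of being good, and sum over bins and parities. Since $N^D\lesssim h^{-D}=o(n)$ by (R1), we obtain
\[
\PS(\mathcal E_n)\le C\Delta_n+\mathcal R_n(S),\qquad \mathcal R_n\ge0,\qquad E\mathcal R_n\le2eN^Dn^{1/2-3}\le Cn^{-3/2}.
\]
As $\sum_nE\mathcal R_n<\infty$, we have $\mathcal R_n\to0$, $P_S$-a.s.

(Step 3) Outside $\mathcal E_n$, every bin $B$ has at least $k+1$ good groups. By Lemma \ref{lem:det}, each of them satisfies $\sup_{z\in B}|\hat m_{J_g}(z)-m(z)|\le C(h^\gamma+a_n)$. An interval that contains $k+1$ of $2k$ numbers contains their median. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plain}]
Put $t_n=nh^Da_n$ and $\tau_n=t_n/\log n$; note that $t_n\to\infty$. Intersect $R_n$ with a grid of cubes of side $q_n+2$ to obtain blocks $\Gamma_i$. There are at most $Cn$ blocks. They fall into $2^d$ classes, within each of which the mutual distances are at least $q_n+2$. Let $n_i$ be the number of sites in $\Gamma_i$. By Bernstein's inequality and the Borel--Cantelli lemma, $P_S$-a.s.\ for large $n$,
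\begin{equation}\label{nbar}
\max_in_i\le\bar n:=\lceil C(\lambda_nq_n^d+\log n)\rceil.
\end{equation}

(Step 1) Fix a coordinate $\varphi$ of $\bar K\Pi$, and put
\[
T_i(z)=\sum_{s_j\in\Gamma_i}\varphi(v_j)\epsilon_{s_j},\qquad
W_i=\sup|\varphi|\sum_{s_j\in\Gamma_i}|\epsilon_{s_j}|1\{X_{s_j}\in\cX\}.
\]
Then $|T_i(z)|\le W_i$ and $E[W_i^\zeta\mid S]\le Cn_i^\zeta$. By \eqref{nbar} and \eqref{R3},
\begin{equation}\label{trunc}
\PS(\max_iW_i>\tau_n)\le Cn(\bar n/\tau_n)^\zeta\to0.
\end{equation}
Choose a net in $[0,1]^D$ of mesh $h/n$, with at most $n^{D+1}$ points. Moving $z$ to the nearest net point changes $\sum_iT_i(z)$ by at most $Cn^{-1}\sum_iW_i$. This bound has conditional mean $O(1)=o(t_n)$.

(Step 2) Fix a net point $z$ and a class of blocks. Let $F_i$ be $T_i(z)1\{|T_i(z)|\le\tau_n\}$, rounded toward zero to a multiple of $\tau_n/n$. It takes at most $2n+1$ values. The spatial window of $z$ has volume at most $CV_nh^d$, so Lemma \ref{lem:var} gives
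\[
\sum_iE^*F_i^2\le\sum_iE^*T_i(z)^2\le Ct_n^2/\log n.
\]
Since $E^*T_i(z)=0$, we also have $\sum_i|E^*F_i|\le\tau_n^{-1}\sum_iE^*T_i(z)^2+C\tau_n\le Ct_n$. Let the $F_i^*$ be independent, with the $P^*$-laws of the $F_i$. By Bernstein's inequality,
\[
P\Big(\Big|\sum_iF_i^*\Big|>(C+y)t_n\Big)\le2\exp\Big(-\frac{y^2\log n}{C(1+y)}\Big)\le2n^{-D-3}
\]
for a large constant $y$. Apply Lemma \ref{lem:block} and sum over net points and classes. The mixing errors total $O(n^{D+3}\alpha_n(q_n))\to0$. The remainders have total mean $O(n^{-3/2})$, so they tend to zero $P_S$-a.s. Together with Step 1, this shows that $\sup_z\|T_{\{1,\dots,n\}}(z)\|\le Ct_n$ with $\PS$-probability tending to one.

(Step 3) It remains to check the counts in Lemma \ref{lem:det} with $\nu=nh^D$. Outside the event $\mathcal E_n$ of the previous proof, every bin contains at least $c_1nh^D$ points. For the upper count, fix $B$ and a class of blocks, and now let
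\[
F_i=\min\big\{\bar n,\ \#\{j:s_j\in\Gamma_i,\ Z_j\in B^+\}\big\}.
\]
Then $\sum_iE^*F_i\le Cnh^D$ and $\sum_iE^*F_i^2\le C\bar n\,nh^D$. For independent copies, the probability that the sum exceeds $(C+1)nh^D$ is at most $2\exp(-cnh^D/\bar n)$. This is smaller than any power of $1/n$, because \eqref{R3} and $a_n\to0$ give $\bar n\log n=o(nh^D)$. By Lemma \ref{lem:block} and \eqref{nbar}, all the sets $B^+$ contain at most $Cnh^D$ points, with $\PS$-probability tending to one. Lemma \ref{lem:det} completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We construct one family for $\psi_{1,n}$ and one for $\psi_{2,n}$, and let $\mathcal M_n$ be their union. It suffices to verify (M1) and (M4) up to constant factors. These factors can be removed by multiplying $Y$ by a small constant, which only changes $c$.

Let $\phi:\R^D\to[0,1]$ be smooth and supported in $[-1/4,1/4]^D$, with $\phi(0)=1$. Let $x_0=(1/2,\dots,1/2)\in\R^p$. Given $h\in\{h_{1,n},h_{2,n}\}$, choose $M\asymp h^{-d}$ points $u_i\in[1/4,3/4]^d$ at mutual distances at least $h$. Put
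\[
\phi_i(u,x)=\phi\Big(\frac{u-u_i}h,\frac{x-x_0}h\Big),\qquad m_i=\delta\phi_i,\qquad\delta=c_2h^\gamma,
\]
and $m_0=0$. These functions satisfy (M1), and $\|m_i-m_{i'}\|_\infty=\delta$ for $i\ne i'$. An estimator with error below $\delta/2$ therefore identifies $i$. Moreover, $\log M\asymp\log n$. By Lemma \ref{lem:fano}, with $c_2$ small, it suffices to construct models with regression functions $m_i$ whose data have laws $P_i$, given the sites, such that
\begin{equation}\label{KL}
\frac1M\sum_{i=1}^M\KL(P_i,P_0)\le Cc_2^2\log n.
\end{equation}

(Step 1) Let $h=h_{1,n}$, and let the $\epsilon_s$ be i.i.d.\ $N(0,1)$ and independent of $X$. Each site lies in the spatial support of at most one $\phi_i$. By (M2) and \eqref{balance},
\[
\frac1M\sum_{i=1}^M\KL(P_i,P_0)=\frac{\delta^2}{2M}\sum_{j=1}^n\sum_{i=1}^ME\phi_i(s_j/A_n,X_{s_j})^2\le\frac{C\delta^2nh^p}M\le Cc_2^2\log n.
\]

(Step 2) From now on $h=h_{2,n}$, so that $A_nh\to\infty$. For each cell $Q\subset R_n$ we construct a variable $w_Q\ge0$, a function of $X$ at finitely many points of $Q$, such that
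\begin{gather}
E[w_Q\mid X_s]\ge c_3>0\quad\text{on }\{\|X_s-x_0\|\le h\},\text{ for every }s\in Q,\label{W1}\\
Ew_Q^2\le C/\Omega(h),\qquad w_Q\le Ch^{-\gamma/2}.\label{W2}
\end{gather}
If $Hp<d$, take $w_Q=1$.

Otherwise, for a radius $r\in[h,1/2]$, put $G=\lceil r^{-1/H}\rceil$. Let $\mathcal G$ be the set of centers of the $G^d$ congruent subcubes of $Q$, and put
\[
N_Q=\#\{t\in\mathcal G:\|X_t-x_0\|\le2r\}.
\]
By Assumption \ref{ass:L}, for $s\in Q$ and $t\in\mathcal G$ we have, on $\{\|X_s-x_0\|\le h\}$,
\begin{equation}\label{visit}
P(\|X_t-x_0\|\le2r\mid X_s)\ge c\min\{1,(G\|t-s\|)^{-Hp}\}.
\end{equation}
This is trivially true when $t=s$.

If $Hp>d$, take $r=h$ and $w_Q=1\{N_Q\ge1\}$. Then \eqref{W1} follows from \eqref{visit} at the grid point nearest to $s$. By (M2), $Ew_Q^2\le EN_Q\le CG^dh^p\le Ch^{p-d/H}$, which gives \eqref{W2}.

If $Hp=d$, take $r=h^{\min\{1,\gamma/(2p)\}}$ and $w_Q=N_Q/\log G$. Here $G^d\asymp r^{-p}\le h^{-\gamma/2}$ and $\log G\asymp\log(1/h)$. Uniformly in $s\in Q$,
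\[
\sum_{t\in\mathcal G}\min\{1,(G\|t-s\|)^{-d}\}\asymp\sum_{l=1}^{G}\frac{l^{d-1}}{l^d}\asymp\log G.
\]
For the lower estimate, use an orthant at $s$ in which the grid extends at least $G/2-1$ steps. Summing \eqref{visit} over $t$ now gives \eqref{W1}. By (M2) and (M3),
\[
EN_Q^2\le Cr^p\sum_{t,t'\in\mathcal G}\min\{1,(G\|t-t'\|)^{-d}\}\le Cr^pG^d\log G\le C\log G.
\]
Together with $N_Q\le G^d$, this gives \eqref{W2}.

(Step 3) Let $\mathcal Q_i$ be the set of cells that meet $A_n(u_i+[-h/4,h/4]^d)$, and let $\mathcal Q_0=\emptyset$. For large $n$ these sets are disjoint, consist of cells inside $R_n$, and have at most $CV_nh^d$ elements each. Write $Q(s)$ for the cell containing $s$. Let $\bar w(s,x)\in[0,Ch^{-\gamma/2}]$ be a jointly measurable version of $E[w_{Q(s)}\mid X_s=x]$, and define
\[
\sigma(s,x)=\frac{\sum_{i=1}^M\phi_i(s/A_n,x)}{\max\{\bar w(s,x),c_3\}}\in[0,1/c_3].
\]
Outside the cells of $\bigcup_i\mathcal Q_i$ we set $\sigma=0$. Let the $\xi_Q$ be i.i.d.\ $N(0,1)$ and independent of $X$. Model $i$ is
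\begin{equation}\label{hyp}
Y_s=\sigma(s,X_s)\big(\xi_{Q(s)}+\delta\,w_{Q(s)}1\{Q(s)\in\mathcal Q_i\}\big).
\end{equation}
By \eqref{W1} and the disjointness of the $\mathcal Q_i$, we have $E[Y_s\mid X_s]=m_i(s/A_n,X_s)$. The error is therefore
\[
\epsilon_s=\sigma(s,X_s)\xi_{Q(s)}+\epsilon'_s,\qquad
\epsilon'_s=\delta\,\sigma(s,X_s)\big(w_{Q(s)}-\bar w(s,X_s)\big)1\{Q(s)\in\mathcal Q_i\}.
\]
By \eqref{W2}, $|\epsilon_s'|\le Ch^{\gamma/2}$. Thus $E[|\epsilon_s|^\zeta\mid X]\le C$ and $|E[\epsilon_s\epsilon_t\mid X]|\le C$. If $\|s-t\|>1$, the two cells differ, and
\[
|E[\epsilon_s\epsilon_t\mid X]|=|\epsilon_s'\epsilon_t'|\le Ch^\gamma=C\psi_{2,n}.
\]
If $\|s-t\|>R+2$, then $(X_s,\epsilon_s)$ and $(X_t,\epsilon_t)$ are independent, so $E[\epsilon_s\epsilon_t\mid X_s,X_t]=0$. This proves (M4).

In both families, the restriction of $(X,\epsilon)$ to a union of cells is a function of $X$ and of the auxiliary normal variables on those cells. The auxiliary variables of disjoint unions are independent of each other and of $X$. Conditioning on them shows that $(X,\epsilon)$ and $X$ have the same coefficients $\alpha(a;b)$.

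(Step 4) By \eqref{hyp}, the data are a function, not depending on $i$, of the values of $X$ at the sites and grid points and of the variables $\xi_Q+\delta w_Q1\{Q\in\mathcal Q_i\}$. Given those values of $X$, the latter variables are independent and normal with unit variance. The data processing inequality, \eqref{W2} and \eqref{balance} give
\[
\KL(P_i,P_0)\le\frac{\delta^2}2\sum_{Q\in\mathcal Q_i}Ew_Q^2\le\frac{Cc_2^2h^{2\gamma}V_nh^d}{\Omega(h)}\le Cc_2^2\log n.
\]
This is \eqref{KL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
The function $\Omega(h)h^{-d}$ is decreasing. By \eqref{Phi} and \eqref{balance}, uniformly over $\mathcal P_n$,
\[
a_n\lesssim h^\gamma=\psi_n,\qquad b_n^2\lesssim h^{2\gamma-2pd/\theta}\to0.
\]
Since $h\ge V_n^{-1/(2\gamma+d)}$ for large $n$, we have $A_nh\ge V_n^{2\gamma/(d(2\gamma+d))}$. Hence, by \eqref{theta},
\[
\Delta_n\lesssim(\log n)^{1+2\theta}\,V_n^{\kappa+\frac{D-2\gamma\theta/d}{2\gamma+d}}\to0.
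\]
These bounds do not depend on the model, so neither does the threshold for $n$ in the proof of Theorem \ref{thm:median}. This gives the first assertion.

For the second, take $X$ from Proposition \ref{prop:MA}. It has finite range, so $\mathcal M_n\subset\mathcal P_n$ when $C_0$ and $n$ are large. The proof of Theorem \ref{thm:lower} bounds the average error probability over the family belonging to the larger of $\psi_{1,n}$ and $\psi_{2,n}$. Integrating this bound over the sites completes the proof.
\end{proof}

\subsection{Proofs for Sections \ref{sec:ex} and \ref{sec:disc}}

\begin{proof}[Proof of Proposition \ref{prop:MA}]
The statement on the range follows from the support of $g$. Taking $\|t\|>2R_0$ in \eqref{gcond} shows that $\|g(u,\cdot)\|_{L^2}\asymp1$. Fix $s\ne t$, and put $\Delta=(\|s-t\|\wedge1)^H$ and $f_s=g(s/A_n,s-\cdot)$. We claim that, for large $n$,
\begin{equation}\label{gram}
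\|y_1f_s+y_2(f_t-f_s)/\Delta\|_{L^2}\asymp|y|\qquad\text{uniformly in }y\in\R^2,\ s\text{ and }t.
\end{equation}
If $\|s-t\|>2R_0$, then $\Delta=1$ and $f_s\perp f_t$, so the claim holds. Otherwise, let $f'=g(s/A_n,t-\cdot)$. The functions $f_s$ and $f'$ are nonnegative and have equal norms. Hence $(f_s+f')/2$ and $(f'-f_s)/\Delta$ are orthogonal, and both have norms of order one. Since
\[
f_s=\frac{f_s+f'}2-\frac\Delta2\cdot\frac{f'-f_s}\Delta,
\]
\eqref{gram} holds with $f'$ in place of $f_t$. Finally, $\|f_t-f'\|_{L^2}/\Delta\le C/A_n\to0$ because $H\le1$. This proves the claim.

By \eqref{gram}, the vector $(X_s,(X_t-X_s)/\Delta)$ is the sum of two independent vectors. One is centered Gaussian, with covariance eigenvalues of order one. The other comes from the drift and the jumps. Its second moment is bounded, because the integrands have bounded $L^2$ norms and supports of bounded volume. By convolution and Chebyshev's inequality, the density of the sum is bounded above, and bounded below on each compact set, uniformly in $s,t,n$. The same holds for the density of $X_s$. Integrating these bounds gives (M2), (M3) and Assumption \ref{ass:L}.

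For existence with $H=1$, any nonzero, nonnegative $C^1$ function with compact support will do. For $H<1$, let $g_0(v)=|v|^{H-d/2}$ if $d\ge2$, and $g_0(v)=v^{H-1/2}1\{v>0\}$ if $d=1$. The increments of $g_0$ are nonzero and square integrable, so scaling gives $\|g_0(\cdot+t)-g_0\|_{L^2}=c|t|^H$. Take $g=g_0\chi$, where $\chi\ge0$ is smooth, compactly supported and equal to one near the origin. The gradient of $g_0(1-\chi)$ is in $L^2$, so the increments of $g_0(1-\chi)$ have norm $O(|t|)=o(|t|^H)$. This gives \eqref{gcond} for small $t$. For the remaining $t$, the norm of the increment of $g$ is continuous, positive and eventually constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Matern}]
Let $\Delta=(\|s-t\|\wedge1)^H$. In each component, $X_s+X_t$ and $(X_t-X_s)/\Delta$ are independent. Their variances are of order one, by the spectral formula and the positivity of the Mat\'ern covariance $\Sigma(t)$. The density bounds follow as in the previous proof.

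For mixing we use the standard spectral argument. Let $\chi$ be smooth, supported in $\{\|t\|<1\}$ and equal to one on $\{\|t\|\le1/2\}$. Put $\Sigma_a(t)=\Sigma(t)(1-\chi(t/a))$ for $a\ge1$. Away from the origin, $\Sigma$ is smooth and all its derivatives decay exponentially. Integration by parts gives
\[
|\hat\Sigma_a(\xi)|\le Ce^{-ca}(1+|\xi|^2)^{-\nu_0-d/2}.
\]
For two linear combinations of the field over sets at distance at least $a$, the covariance can be computed with $\Sigma_a$ in place of $\Sigma$. By the Cauchy--Schwarz inequality in the spectral domain, their correlation is at most $Ce^{-ca}$. For Gaussian families, the $\alpha$-mixing coefficient is bounded by the maximal correlation of the linear spans \cite{KR60}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
The fields are stationary, Gaussian, independent and of finite range. So Conditions (M1)--(M5) and (U1)--(U3) of \cite{Ku22} hold, and so do (KB1) and (KB2). In the notation of that paper, take $A_{1,n}^d=h^{-1/2}$, $A_{2,n}^d=h^{-1/4}$ and $\zeta=d+5$. Its Conditions (S1)--(S3) hold with $\lambda_n=n^{2/(d+5)}$. Its Conditions (R1)--(R3) hold because the mixing coefficient eventually vanishes and
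\[
A_{1,n}^d\lambda_nh^{d+1}\log n=h^{d-3/2}\log n\to0,\qquad
\frac{(nh^{d+1})^{1/2}}{A_{1,n}^dn^{1/\zeta}}=h^{-1/2},\qquad V_nh\to\infty.
\]
The rate \eqref{old} is of order $h^2\sqrt{\log n}$.

Our Assumptions \ref{ass:M} and \ref{ass:R} also hold, with $H=1$. By the proof of Theorem \ref{thm:median}, the denominator of the estimator is positive with $\PS$-probability tending to one. On this event, the error is $\sum_j\pi_j\epsilon_{s_j}$. The weights $\pi_j\ge0$ sum to one, depend only on $(S,X)$, and are carried by at most $CV_nh^d$ cells. The covariance of $\epsilon$ is nonnegative, and is at least $c$ within a cell. Given $(S,X)$, the error is thus centered normal with variance at least
\[
c\sum_Q\Big(\sum_{s_j\in Q}\pi_j\Big)^2\ge\frac{c}{V_nh^d}=ch^3.
\]
Since $h^{3/2}/(h^2\sqrt{\log n})\to\infty$, the assertion follows.
\end{proof}

\section{Auxiliary lemmas}

\begin{lemma}\label{lem:var}
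Let Assumptions \ref{ass:M} and \ref{ass:S} hold, and let $h\le1/2$. Let $\Gamma\subset R_n$ be a Borel set, and let $I\subset\cX$ be a cube of side at most $3h$. If $\chi$ is a complex measurable function with $|\chi(s,x)|\le1_\Gamma(s)1_I(x)$, then $\sum_j\chi(s_j,X_{s_j})\epsilon_{s_j}$ is centered under $P^*$. Moreover,
\begin{align*}
E^*\Big|\sum_j\chi(s_j,X_{s_j})\epsilon_{s_j}\Big|^2&\le C\frac{|\Gamma|}{V_nh^d}\cdot\frac{(nh^Da_n)^2}{\log n},\\
\Var^*\Big(\sum_j1_\Gamma(s_j)1_I(X_{s_j})\Big)&\le C\frac{|\Gamma|}{V_nh^d}\cdot\frac{(nh^Db_n)^2}{\log n}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\chi$ is real. For a field $\eta$ independent of the sites, the moment formulas for a Poisson process give $E^*\sum_j\eta_{s_j}=\int E\eta_s\,\mu(s)\,ds$ and
\[
\Var^*\Big(\sum_j\eta_{s_j}\Big)=\int E\eta_s^2\,\mu(s)\,ds+\iint\Cov(\eta_s,\eta_t)\mu(s)\mu(t)\,ds\,dt.
\]
Put $r=\|s-t\|$. By (M2) and (M3), $P(X_s\in I,X_t\in I)\le Ch^{2p}\omega_h(r)$.

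For $\eta_s=\chi(s,X_s)\epsilon_s$, we have $E\eta_s=0$, $E\eta_s^2\le Ch^p$ and $E|\eta_s|^\zeta\le C_0$. Condition (M4) and Lemma \ref{lem:dav} give
\[
|\Cov(\eta_s,\eta_t)|\le C\min\{h^{2p}\varrho(r)\omega_h(r),\ \bar\alpha(r)^{1-2/\zeta}\}.
\]
The variance is therefore at most $C|\Gamma|(\lambda_nh^p+\lambda_n^2h^{2p}\Phi(h))$, which is the first bound.

For $\eta_s=1_\Gamma(s)1_I(X_s)$, we have $|\Cov(\eta_s,\eta_t)|\le\min\{Ch^{2p}\omega_h(r),\bar\alpha(r)\}$, because $\omega_h\ge1$. This gives the second bound in the same way.
\end{proof}

\begin{lemma}\label{lem:block}
Let $\Gamma_1,\dots,\Gamma_M\subset R_n$ be Borel sets at mutual distances at least $a+2$, where $a>0$. Let $F_i$ be a measurable function of the finite set $\{(s_j,X_{s_j},\epsilon_{s_j}):s_j\in\Gamma_i\}$, with values in a fixed set of at most $L$ elements. Let $F_1^*,\dots,F_M^*$ be independent, where $F_i^*$ has the law of $F_i$ under $P^*$. For every set $\mathcal A$, there is a function $\mathcal R(S)\ge0$ such that
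\[
\PS\big((F_i)_{i\le M}\in\mathcal A\big)\le ML\,\alpha_n(a)+\mathcal R(S),\qquad
E\mathcal R\le e\sqrt n\,P\big((F_i^*)_{i\le M}\in\mathcal A\big).
\]
\end{lemma}

\begin{proof}
Fix the sites. Enlarge each $\Gamma_i$ to the union of the cells that it meets; the enlarged sets are at distance at least $a$. Any event defined by $(F_1,\dots,F_i)$ is a disjoint union of at most $L$ events of the form $E_y\cap\{F_i=y\}$, with $E_y\in\sigma(F_1,\dots,F_{i-1})$. Making $F_i$ independent of its predecessors thus changes the probability by at most $L\alpha_n(a)$. By induction, the first inequality holds with $\mathcal R$ equal to the probability of $\mathcal A$ under the product of the conditional laws of the $F_i$.

The function $\mathcal R$ is defined for every finite set of sites. The Poisson process has exactly $n$ points with probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$, and it is then distributed as the original design. Hence $E\mathcal R\le e\sqrt n\,E^*\mathcal R$. The conditional law of $F_i$ depends only on the sites in $\Gamma_i$, and under $P^*$ these sets of sites are independent. Therefore $E^*\mathcal R=P((F_i^*)_{i\le M}\in\mathcal A)$.
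\end{proof}

\begin{lemma}\label{lem:det}
Let (M1) and Assumption \ref{ass:K} hold, and let $h\le1/2$ and $\nu>0$. Suppose that every bin contained in $B^+$ contains at least $c_1\nu$ of the points $Z_j$, $j\in J$, and that $B^+$ contains at most $C_1\nu$ of them. Then
\[
|\hat m_J(z)-m(z)|\le C\big(h^\gamma+\|T_J(z)\|/\nu\big)\qquad\text{for all }z\in B.
\]
\end{lemma}

\begin{proof}
The set $(z+[-h/2,h/2]^D)\cap[0,1]^D$ contains a cube $W\subset B^+$ that is a union of bins and has side at least $h/2-2/N\ge h/4$. Let $W'=(W-z)/h$. For $|y|=1$, put $\pi=y'\Pi$ and $\pi^*=\sup_{W'}|\pi|$. By compactness, $\pi^*\ge c$, uniformly in $y$ and in the cube $W'\subset[-1/2,1/2]^D$ of side at least $1/4$.

By Lemma \ref{lem:markov}, each partial derivative of $\pi$ is bounded on $W'$ by $8\ell^2\pi^*$. Over a rescaled bin, $\pi$ therefore varies by at most $8D\ell^2\pi^*/(Nh)\le\pi^*/2$. So $|\pi|\ge\pi^*/2$ on a whole rescaled bin in $W'$, where also $\bar K\ge c$. It follows that $y'G_J(z)y\ge c\nu$.

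By Taylor's theorem, there is a vector $\vartheta$ with first entry $m(z)$ such that $|m(Z_j)-\vartheta'\Pi(v_j)|\le Ch^\gamma$ whenever $\bar K(v_j)\ne0$. Hence
\[
\hat m_J(z)-m(z)=e_1'G_J(z)^{-1}\Big(T_J(z)+\sum_{j\in J}\bar K(v_j)\Pi(v_j)\{m(Z_j)-\vartheta'\Pi(v_j)\}\Big).
\]
The last sum has norm at most $C\nu h^\gamma$, which proves the lemma.
\end{proof}

\section{Technical lemmas}

The following classical results are used without proof.

\begin{lemma}[Davydov's inequality; see {\cite[Section 1.2]{Do94}}]\label{lem:dav}
Let the real variables $\eta$ and $\eta'$ generate $\sigma$-fields with strong mixing coefficient $\alpha$. For $\zeta\ge2$,
\[
|\Cov(\eta,\eta')|\le8\alpha^{1-2/\zeta}(E|\eta|^\zeta)^{1/\zeta}(E|\eta'|^\zeta)^{1/\zeta}.
\]
\end{lemma}

\begin{lemma}[Bernstein's inequality]
Let the $F_i$ be independent, with $|F_i|\le\tau$ and $\sum_iEF_i^2\le v$. For $y>0$,
\[
P\Big(\Big|\sum_i(F_i-EF_i)\Big|>y\Big)\le2\exp\Big(-\frac{y^2}{2v+4\tau y/3}\Big).
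\]
\end{lemma}

\begin{lemma}[Fano's inequality; see {\cite[Chapter 2]{Ts09}}]\label{lem:fano}
For probability measures $P_0,\dots,P_M$ with $M\ge2$, and any test $\hat\imath$ with values in $\{1,\dots,M\}$,
\[
\frac1M\sum_{i=1}^MP_i(\hat\imath\ne i)\ge1-\frac{M^{-1}\sum_{i=1}^M\KL(P_i,P_0)+\log2}{\log M}.
\]
\end{lemma}

\begin{lemma}[Markov's polynomial inequality]\label{lem:markov}
A polynomial $\pi$ of degree at most $\ell$ on an interval $I$ satisfies $\sup_I|\pi'|\le2\ell^2|I|^{-1}\sup_I|\pi|$.
\end{lemma}

\end{document}
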